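\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\g}{SL_2(\bC)}

\begin{document}

\title[Quaternions and the Skein Module]{Quaternions, $\g$-Characters
and the Kauffman Bracket Skein Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bullock proved that the Kauffman bracket skein module of a compact
orientable 3-manifold, specialized at $-1$ and divided by its
nilradical, is the ring of $\g$ characters of the fundamental group.
We give a short proof that uses only linear algebra and the
Nullstellensatz. It rests on the formula for a product of three pure
quaternions, which yields both a finite set of generators for the skein
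algebra and a representation for each of its maximal ideals.
\par\mbox{}\par\noindent {\em Keywords: skein module, character
variety, trace function, quaternion, 3-manifold.}
\par\mbox{}\par\noindent {\em AMS Subject Classification:} 57K31.
\end{abstract}

\maketitle

\section{Introduction}

A knot in a 3-manifold $M$ can be read as a function on the $\g$
characters of $\pi_1(M)$. With a suitable sign, this gives a
homomorphism $\Phi$ from the specialized skein module $V(M)$ onto the
ring of characters. That much is easy. The substance of Bullock's
theorem \cite[Theorem 10]{B} is that every element of $\ker\Phi$ is
nilpotent.

The original proof starts with handlebodies. It combines resolving
trees, Przytycki's basis theorem and the Procesi--Razmyslov
classification of trace identities to verify, inside the skein module,
the equations found by Gonz\'alez-Acu\~na and Montesinos \cite{GM} for
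the character set. Przytycki and Sikora \cite{PS}, drawing on the
monograph of Brumfiel and Hilden \cite{BH}, later identified $V(M)$
with the unreduced ring of invariants, a refinement we do not pursue.
March\'e \cite{M} gives a brief derivation of their result from
Procesi's embedding theorem \cite{P}, which in turn depends on the
fundamental theorems of invariant theory.

One can also reduce Bullock's theorem, by the Nullstellensatz, to two
known facts. The first is that $V(M)$ is finitely generated, which in
its algebraic form goes back to Vogt \cite{V} and Helling \cite{H}.
The second is that every complex function on a group obeying the basic
$\g$ trace relations is a character. This is where the difficulty
lies. Saito \cite{S} treats the irreducible case (see also
\cite[Section 3]{M}), Luo \cite{L} deduces the general case from a
study of simple loops on surfaces, and Davison \cite{D} obtains it by
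solving d'Alembert's functional equation. It also follows from the
theory of pseudocharacters \cite{T,R}.

We take this last route, but we assume neither fact. Each follows in a
paragraph from a single identity, which itself takes a few lines to
prove. There is no invariant theory, no list of defining equations, no
criterion for irreducibility and no passage through handlebodies. The
theorem of Culler and Shalen \cite{CS} that the characters form a
closed algebraic set comes out along the way.

The contribution is the economy of the argument; its ingredients are
borrowed. Trace functions were axiomatized by Helling \cite{H}.
Dividing a group algebra by the kernel of a trace form is standard for
pseudocharacters \cite{T,R}. Treating a quotient of the group algebra
like the quaternions, with inversion as conjugation, is the method of
\cite{BH}, the work closest in spirit to ours. The use of an
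orthogonal complement in Proposition 2 is taken from the textbook proof
of Frobenius' theorem on real division algebras.

Section 2 contains the definitions and all of the topology. Section 3
proves the identity and its two consequences. Section 4 assembles the
theorem and recovers Bullock's application to small manifolds.

\section{Definitions and Background}

Throughout, $M$ is a compact, connected, orientable 3-manifold, and
algebras and their homomorphisms are unital. The specialization $V(M)$
of the Kauffman bracket skein module at $A=-1$ is the complex vector
space spanned by the isotopy classes of framed links in $M$, including
the empty link, subject to
\[ L+L_0+L_\infty=0 \qquad\text{and}\qquad L\amalg\bigcirc=-2L. \]
In the first relation the three links agree outside a ball, inside
which $L$ is a crossing and $L_0$, $L_\infty$ are its two smoothings.
In the second, $\bigcirc$ is an unlinked 0-framed unknot.

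The first relation is symmetric in the smoothings, so changing a
crossing does not affect the class of a link. Neither does adding a
kink, which replaces $L$ by $-L-(L\amalg\bigcirc)=L$. The class of a
link therefore depends only on the unoriented free homotopy classes of
its components, and union of links makes $V(M)$ a commutative algebra.
For $g\in\pi_1(M)$ let $K_g\in V(M)$ be the class of any knot freely
homotopic to $g$.

Let $G$ be a group and $B$ a commutative $\bC$-algebra. A {\em trace
function} is a map $T:G\to B$ such that, for all $g,h\in G$,
\[ T(1)=2,\qquad T(gh)=T(hg),\qquad T(gh)+T(gh^{-1})=T(g)T(h). \]
A {\em character} is a function $\chi=\tr\circ\rho$, where
$\rho:G\to\g$ is a homomorphism. Characters are trace functions,
because $Y+Y^{-1}=\tr(Y)I$ for $Y\in\g$.

Write $X(M)$ for the set of characters of $\pi_1(M)$. The {\em ring of
characters} $\cR(M)$ is the algebra of functions on $X(M)$ generated by
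the maps $t_g:\chi\mapsto\chi(g)$. We will see in Section 4 that
finitely many of these embed $X(M)$ as a closed algebraic set, with
coordinate ring $\cR(M)$.

\begin{lemma} {\rm (Compare \cite[Theorem 3]{B}.)}
The map $\theta(g)=-K_g$ is a trace function on $\pi_1(M)$ whose values
generate $V(M)$. There is a surjective homomorphism of algebras
$\Phi:V(M)\to\cR(M)$ with $\Phi(\theta(g))=t_g$.
\end{lemma}

\begin{proof}
Outside the ball of a skein relation, the three links consist of two
arcs and a link $L'$. Shrink the ball to a point and join it to the
base point, so that the arcs become elements $g,h\in\pi_1(M)$. The
crossing and its smoothings connect the four ends of the arcs in the
three possible ways. Up to the order of its terms, the relation
therefore reads
\[ L'\,(K_{gh}+K_{gh^{-1}}+K_gK_h)=0. \]
By general position, every pair $g,h$ arises in this way with $L'$
empty. Hence $\theta(gh)+\theta(gh^{-1})=\theta(g)\theta(h)$. Also
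$K_1=-2$ and $K_{gh}=K_{hg}$, so $\theta$ is a trace function. Its
values generate $V(M)$ because a link is the product of its components.

Now send a link whose components represent $g_1,\dots,g_k$ to
$\prod_i(-t_{g_i})$. This is unambiguous, since characters are
invariant under conjugation and inversion. It respects the displayed
relation and the relation $L\amalg\bigcirc=-2L$, since characters are
trace functions. The resulting linear map $\Phi$ is multiplicative,
and its image contains every $t_g$.
\end{proof}

\section{Trace Functions}

Fix a trace function $T:G\to B$ and extend it $B$-linearly to the group
algebra $B[G]$. Because $T(xy)=T(yx)$, the set
\[ N=\{x\in B[G]\mid T(xy)=0\text{ for all }y\in B[G]\} \]
is a two-sided ideal, and $T$ vanishes on it. Thus $T$ descends to
$Q=B[G]/N$, where the symmetric form $T(xy)$ is non-degenerate by
construction. We keep the same names for the images in $Q$ of elements
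of $B$ and $G$. For $g,h\in G$ we have
\[ T\bigl((g+g^{-1}-T(g))h\bigr)=T(hg)+T(hg^{-1})-T(h)T(g)=0, \]
and so
\begin{equation}\label{inv}
g+g^{-1}=T(g)\quad\text{in }Q.
\end{equation}
The elements of $P=\{x\in Q\mid T(x)=0\}$ multiply like pure
quaternions.

\begin{lemma}
If $x,y,z\in P$ then
\begin{align}
xy+yx&=T(xy),\label{two}\\
2xyz&=T(xyz)+T(yz)\,x-T(xz)\,y+T(xy)\,z.\label{three}
\end{align}
\end{lemma}

\begin{proof}
For $q\in Q$ put $\bar q=T(q)-q$. This map is $B$-linear, and
$\bar g=g^{-1}$ by \eqref{inv}. Since $G$ spans $Q$, it reverses
products. It acts as $-1$ on $P$, so $T(q)=q+\bar q$ gives
\[ T(xy)=xy+yx\qquad\text{and}\qquad T(xyz)=xyz-zyx. \]
The first equation is \eqref{two}. To obtain \eqref{three}, add the
second to
\[ x(yz+zy)-(xz+zx)y+z(xy+yx)=xyz+zyx. \qedhere \]
\end{proof}

We use \eqref{three} first to shorten words.

\begin{prop} {\rm (Compare \cite{V,H}.)}
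Suppose that $a_1,\dots,a_n$ generate $G$, and let $W$ be the set of
words $a_{i_1}\cdots a_{i_m}$ with $i_1<\dots<i_m$ and $1\le m\le3$.
Then $T(G)$ lies in the $\bC$-subalgebra $B_0\subset B$ generated by
$T(W)$.
\end{prop}

\begin{proof}
Put $c_i=\frac12T(a_i)\in B_0$ and $u_i=a_i-c_i\in P$. By \eqref{inv},
$a_i^{\pm1}=c_i\pm u_i$. Expanding the products shows that $T(u_iu_j)$
and $T(u_iu_ju_k)$ lie in $B_0$ when the indices strictly increase.
The same then holds for arbitrary indices, because the rules
\[ u_i^2=c_i^2-1,\qquad u_ju_i=T(u_iu_j)-u_iu_j\quad(i<j) \]
sort a product using only coefficients in $B_0$. So \eqref{three}
writes every $u_iu_ju_k$ as a $B_0$-linear combination of
$1,u_1,\dots,u_n$. By induction on length, every product of the $u_i$,
and hence every element of $G$, is a $B_0$-linear combination of the
elements $1$, $u_i$ and $u_iu_j$ of $Q$. Now apply $T$.
\end{proof}

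When $B=\bC$, the same identity bounds the dimension of $Q$.

\begin{prop} {\rm (Compare \cite{L,D}.)}
Every trace function $T:G\to\bC$ is a character.
\end{prop}

\begin{proof}
Since $T(1)=2$, there is an orthogonal splitting $Q=\bC\oplus P$, and
the form is non-degenerate on $P$. By \eqref{two}, orthogonal elements
of $P$ anticommute and $x^2=\frac12T(x^2)$ for $x\in P$. Recall that a
non-degenerate symmetric form on a non-zero complex vector space, of
any dimension, has a non-isotropic vector, and that the orthogonal
complement of such a vector is again non-degenerate.

Thus, unless $P=0$, there is $e\in P$ with $e^2=1$. Then, unless
$P=\bC e$, there is $f\in P$ orthogonal to $e$ with $f^2=1$. In that
case let $z\in P$ be orthogonal to both $e$ and $f$. Equation
\eqref{three} becomes
\[ 2efz=T(efz), \]
so $z$ is a scalar multiple of $(ef)^{-1}=-ef$. Consequently $Q$ is
spanned by
\[ \{1\},\qquad\{1,e\}\qquad\text{or}\qquad\{1,e,f,ef\}. \]
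In each case the listed elements are pairwise orthogonal and
non-isotropic, so they form a basis. Their multiplication table is
determined by the relations $e^2=f^2=1$ and $ef=-fe$. Hence
\[ e\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
   f\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix}, \]
applied to whichever of $e$ and $f$ are present, defines a homomorphism
of algebras $\rho:Q\to M_2(\bC)$. We have $\tr\circ\rho=T$, since both
sides equal $2$ at $1$ and vanish on the rest of the basis. For
$g\in G$, equation \eqref{inv} now gives
$\rho(g)^2-\tr(\rho(g))\rho(g)+I=0$. Comparison with the
Cayley--Hamilton equation shows that $\det\rho(g)=1$.
\end{proof}

\section{The Coordinate Ring}

Since $M$ is compact, $\pi_1(M)$ has a finite set of generators. Let
$W$ be the corresponding set of words from Proposition 1, take a set of
indeterminates $\cT_0=\{x_w\mid w\in W\}$, and define a homomorphism of
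algebras
\[ \Psi:\bC[\cT_0]\to V(M),\qquad \Psi(x_w)=\theta(w). \]
By Lemma 1 and Proposition 1, applied with $B=V(M)$ and $T=\theta$, the
map $\Psi$ is onto. Applying $\Phi$, we see that each $t_g$ is a
polynomial in the $t_w$. A character is therefore determined by its
values on $W$, and we use these values to regard $X(M)$ as a subset of
$\bC^W$. The surjection $\Phi\Psi$ is then restriction of polynomials
to $X(M)$.

\begin{theorem} {\rm (Bullock)}
Let $\sqrt0$ be the nilradical of $V(M)$, and let $\cJ$ be any ideal of
$\bC[\cT_0]$ whose zero set is $X(M)$.
\begin{enumerate}
\item The zero set of $\ker\Psi$ is $X(M)$. In particular, $X(M)$ is a
closed algebraic set with coordinate ring $\cR(M)$.
\item $\sqrt{\ker\Psi}=\sqrt{\cJ}$.
\item $\ker\Phi=\sqrt0$.
\item The induced map $\widehat\Phi:V(M)/\sqrt0\to\cR(M)$ is an
isomorphism.
\item The map $\Psi$ descends to an isomorphism
$\widehat\Psi:\bC[\cT_0]/\sqrt{\cJ}\to V(M)/\sqrt0$.
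\item Restriction to $X(M)$ identifies $\bC[\cT_0]/\sqrt{\cJ}$ with
$\cR(M)$, and then $\widehat\Psi=\widehat\Phi^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}\mbox{}
\begin{enumerate}
\item A polynomial in $\ker\Psi$ lies in $\ker\Phi\Psi$, so it vanishes
on $X(M)$. Conversely, let $p\in\bC^W$ be a zero of $\ker\Psi$. As
$\Psi$ is onto, evaluation at $p$ equals $\varepsilon\circ\Psi$ for a
homomorphism $\varepsilon:V(M)\to\bC$. Then $\varepsilon\circ\theta$
is a trace function, and Proposition 2 makes it a character. Its
values on $W$ are the coordinates of $p$, so $p\in X(M)$.
\item By part (1) and the Nullstellensatz, both radicals equal the
ideal of polynomials vanishing on $X(M)$, which is $\ker\Phi\Psi$.
\item Write $v\in V(M)$ as $\Psi(q)$. Since
$\ker\Phi\Psi=\sqrt{\ker\Psi}$, we have $\Phi(v)=0$ if and only if
$v^k=\Psi(q^k)=0$ for some $k\ge1$.
\item This follows from part (3), since $\Phi$ is onto.
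\item The map $\Psi$ is onto, and
$\Psi^{-1}(\sqrt0)=\sqrt{\ker\Psi}=\sqrt{\cJ}$.
\item The isomorphism $\widehat\Phi\widehat\Psi$ is induced by
$\Phi\Psi$, which is restriction to $X(M)$.\qedhere
\end{enumerate}
\end{proof}

Parts (1), (3) and (4) do not involve $\cJ$. Bullock states the others
for one particular choice, the ideal $\cJ_M$ that Gonz\'alez-Acu\~na
and Montesinos \cite{GM} construct from a presentation of $\pi_1(M)$
and show to have zero set $X(M)$. The form of its generators plays no
role above.\footnote{For each relator $r$, the generators must include
$t_r-2$ as well as the $t_{ra_j}-t_{a_j}$; see the statement in
\cite[Section 1]{HP}. The list preceding Theorem 9 in the arXiv
version of \cite{B} should be read in this way. Otherwise $t_a=0$
would be a spurious solution for $\langle a\mid a^2\rangle$.}

The application in \cite{B} comes from the following consequence.

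\begin{cor} {\rm (Compare \cite[Theorem 11]{B}.)}
If $X(M)$ is finite then $V(M)$ is finite dimensional.
\end{cor}

\begin{proof}
Each $t_w$ takes finitely many values, so $q_w(t_w)=0$ for some monic
polynomial $q_w$. By Theorem 1, $q_w(\theta(w))$ is nilpotent. Thus
the commutative algebra $V(M)$ is generated by finitely many elements,
each of which is algebraic over $\bC$.
\end{proof}

When $X(M)$ is infinite it contains a curve, and an ideal point of that
curve gives a non-trivial splitting of $\pi_1(M)$ and an essential
surface in $M$ \cite{CS}. Corollary 1 therefore applies to every
manifold that is small in the sense of \cite{B}.

\end{document}
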